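\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\tang}{\mathcal{T}}
\newcommand{\HF}{\mathrm{HF}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{question}{\sc Question}
\newtheorem*{maintheorem}{\sc Theorem \ref{thm: main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Tangential varieties of Segre-Veronese surfaces]
{One determinant shows the non-defectivity of \\
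tangential varieties of Segre-Veronese surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catalisano and Oneto that the
tangential variety of a Segre-Veronese surface has no defective secant
variety. We order the monomials by a weight built on the golden ratio and
read off the leading term of one Jacobian minor. The same argument covers all
bi-degrees, without induction.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a {\it secant variety} measures how many tensors can be
written as sums of a given number of tensors of a prescribed type. Counting
parameters predicts this dimension, and it is an old problem to decide when
the prediction is correct. The answer is known for several families of
varieties of tensors and of their {\it tangential varieties}, among them:
\begin{enumerate}
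\item[1.] {\it Veronese varieties}, by J.~Alexander and A.~Hirschowitz
\cite{AH};
\item[2.] {\it Segre-Veronese varieties} with all degrees at least three, by
H.~Abo, M.~C.~Brambilla, F.~Galuppi and A.~Oneto \cite{ABGO};
\item[3.] {\it tangential varieties of Veronese varieties}, by H.~Abo and
N.~Vannieuwenhoven \cite{AV}, who completed the study begun in \cite{CGG};
\item[4.] {\it tangential varieties of Segre-Veronese surfaces}, by
M.~V.~Catalisano and A.~Oneto \cite{CO}.
\end{enumerate}

This paper is about the last result. Its proof in \cite{CO} translates the
problem into one on plane curves, and then combines the differential Horace
method with collisions of jets. It is an induction on the bi-degree $(a,b)$,
which depends on residues modulo $5$ and needs separate arguments for $b=1$,
for $b=2$ and for three further bi-degrees.

\begin{question}\label{question: direct}
Is there one specialization that gives the expected dimension directly, in
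every bi-degree?
\end{question}

We work over $\bbC$. For positive integers $a,b$, put
$$
 R=\{0,\ldots,a\}\times\{0,\ldots,b\}\subset\bbZ^2
 \qquad\text{and}\qquad n=|R|=(a+1)(b+1).
$$
The {\bf Segre-Veronese surface} $SV_{a,b}\subset\bbP^{n-1}$ is
$\bbP^1\times\bbP^1$ embedded by the forms of bi-degree $(a,b)$. It has a
dense open subset consisting of the points
\begin{equation}\label{eq: torus}
 \big[x^iy^j\big]_{(i,j)\in R},\qquad (x,y)\in(\bbC^*)^2.
\end{equation}
Its {\bf tangential variety} $\tang(SV_{a,b})$ is the closure of the union of
its tangent planes. The {\bf $s$-secant variety} $\sigma_s(X)$ of a projective
variety $X$ is the closure of the set of linear combinations of $s$ points of
$X$. Since a point of $\tang(SV_{a,b})$ depends on four parameters, the
{\bf expected dimension} of $\sigma_s(\tang(SV_{a,b}))$ is $\min\{n,5s\}-1$.
We answer Question~\ref{question: direct} affirmatively, and so obtain a new
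proof of the following statement.

\begin{maintheorem}[Catalisano--Oneto \cite{CO}]
For all positive integers $a,b,s$ with $ab>1$,
$$
 \dim\sigma_s(\tang(SV_{a,b}))=\min\{(a+1)(b+1),\,5s\}-1.
$$
\end{maintheorem}

We cut $R$ into small blocks and show that a Jacobian minor has a leading term
whose coefficient is a product of one determinant for each block. This
principle is well known. It underlies the diagram cutting method of
M.~Dumnicki \cite{Du}, who also tests a block by asking whether it lies on a
curve of low degree, and the tropical approach of J.~Draisma \cite{Dr}. It was
applied to $\bbP^1\times\bbP^1$ by K.~Baur and J.~Draisma \cite{BD} for double
points, and by T.~Lenarcik \cite{Le} for points of multiplicity at most three.
The version closest to the one used here, with points moving along
one-parameter subgroups, is that of A.~Laface, A.~Massarenti and R.~Rischter
\cite[Section~2]{LMR}.

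We add two observations. First, for a tangential variety, any block of five
points with no four on a line will do. Second, if $R$ is ordered by
$i+\varphi j$, where $\varphi$ is the golden ratio, then {\it any} five
consecutive points form such a block. Hence no tilings have to be constructed.
The choice of $\varphi$ is suggested by its familiar role in spreading points
evenly, on a circle \cite{vR} or over the rectangles of a grid \cite{CLRS}.

Among the results later than \cite{CO}, those of E.~Ballico \cite{Ba} treat
tangential varieties of products with a curve, for large enough linear
systems, again by the differential Horace method. The general bounds of
A.~Taveira Blomenhofer and A.~Casarotti \cite{BC} apply to $\tang(SV_{a,b})$,
but leave open the values of $s$ near $n/5$. The proof below does not rely on
any of the papers mentioned.

\medskip
\noindent{\bf Structure of the paper.}
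Section~\ref{sec: secant} reduces the theorem to the rank of an explicit
matrix. Section~\ref{sec: lemmata} proves the two observations above, and
Section~\ref{sec: main} computes the rank.

\section{Secant varieties and a Jacobian matrix}\label{sec: secant}

\begin{definition}
For $\lambda\in\bbC$, consider the row vector
$$
 g_\lambda(i,j)=\big(1,\ i,\ j,\ i(i+\lambda j),\ j(i+\lambda j)\big).
$$
Given points $P_k=(x_k,y_k)\in(\bbC^*)^2$, for $k=1,\ldots,s$, let
$M_\lambda(P_1,\ldots,P_s)$ be the $n\times 5s$ matrix whose row indexed by
$(i,j)\in R$ is
$$
 \Big(\,x_1^iy_1^j\,g_\lambda(i,j)\ \Big|\ \cdots\ \Big|\
 x_s^iy_s^j\,g_\lambda(i,j)\,\Big).
$$
Thus its columns come in $s$ {\bf groups} of five, one group for each point.
\end{definition}

The next lemma is the easy half of Terracini's Lemma, written in coordinates.

\begin{lemma}\label{lemma: jacobian}
For every choice of $\lambda$ and $P_1,\ldots,P_s$,
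$$
 \rk M_\lambda(P_1,\ldots,P_s)\ \le\ \dim\sigma_s(\tang(SV_{a,b}))+1
 \ \le\ \min\{n,5s\}.
$$
\end{lemma}

\begin{proof}
The affine cone over the tangent plane at the point \eqref{eq: torus} is
spanned by the vector $(x^iy^j)_{(i,j)\in R}$ and its images under
$x\partial_x$ and $y\partial_y$. So the cone over $\tang(SV_{a,b})$ is the
closure of the image of
$$
 F:\bbC^3\times(\bbC^*)^2\longrightarrow\bbC^n,\qquad
 F(\alpha,\beta,\gamma,x,y)=
 \big((\alpha+\beta i+\gamma j)\,x^iy^j\big)_{(i,j)\in R},
$$
and the cone over $\sigma_s(\tang(SV_{a,b}))$ is the closure of the image of
$$
 F_s(z_1,\ldots,z_s)=F(z_1)+\cdots+F(z_s).
$$
The dimension of the latter cone is at most $\min\{n,5s\}$, and at least the
rank of the Jacobian matrix of $F_s$ at any point. At
$z_k=(0,1,\lambda,x_k,y_k)$, the vectors
$$
 \partial_\alpha F,\quad \partial_\beta F,\quad \partial_\gamma F,\quad
 x\,\partial_xF,\quad y\,\partial_yF
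$$
are the columns of the $k$-th group of $M_\lambda(P_1,\ldots,P_s)$. Hence this
matrix is the Jacobian matrix of $F_s$ at $(z_1,\ldots,z_s)$, up to non-zero
factors in the columns.
\end{proof}

\section{Lemmata}\label{sec: lemmata}

\subsection{Five points and their conic}

\begin{lemma}\label{lemma: conic}
Let $B\subset\bbZ^2$ be a set of five points, no four of which are collinear.
Then the five vectors $g_\lambda(u)$, $u\in B$, are linearly independent for
all but at most two values of $\lambda$.
\end{lemma}

\begin{proof}
Up to scalars, exactly one non-zero polynomial $Q(i,j)$ of degree at most $2$
vanishes on $B$. Indeed, by B\'ezout's Theorem, two different projective
conics through $B$ would share a line, and would have at most one common point
off that line. Since $B$ is not contained in a line, the quadratic part $Q_2$
of $Q$ is non-zero.

Suppose that the $5\times5$ matrix with rows $g_\lambda(u)$, $u\in B$, is
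singular. A relation among its columns is a non-zero polynomial
$$
 c_1+c_2i+c_3j+(c_4i+c_5j)(i+\lambda j)
$$
vanishing on $B$. It is proportional to $Q$, so $i+\lambda j$ divides $Q_2$.
This happens for at most two $\lambda$.
\end{proof}

\subsection{The golden order}

Let $\varphi=(1+\sqrt5)/2=1.618\ldots$, so that $\varphi^2=1+\varphi$ and
$\varphi^3=1+2\varphi$.

\begin{definition}
The {\bf weight} of $(i,j)\in\bbZ^2$ is $w(i,j)=i+\varphi j$. As $\varphi$ is
irrational, distinct points have distinct weights. We list the points of $R$
as $u_1,\ldots,u_n$, by increasing weight.
\end{definition}

\begin{example}
For $a=b=3$, writing $m$ at the position of $u_m$, with $(0,0)$ at the bottom
left, gives
$$
\begin{array}{cccc}
 11&13&15&16\\
 7&9&12&14\\
 3&5&8&10\\
 1&2&4&6
\end{array}
$$
\end{example}

\begin{lemma}\label{lemma: golden}
Among five consecutive points $u_m,\ldots,u_{m+4}$ of $R$, no four are
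collinear.
\end{lemma}

\begin{proof}
The set $B=\{u_m,\ldots,u_{m+4}\}$ consists of all the lattice points of a
convex region, namely the intersection of a rectangle with a strip. So, if $B$
has four collinear points, it contains a progression
$$
 u,\quad u+v,\quad u+2v,\quad u+3v,
$$
where $v=(p,q)$ is a primitive lattice vector of weight $\delta>0$. We exhibit
two more points of $R$ with weight between $w(u)$ and $w(u)+3\delta$. They
must belong to $B$, which contradicts $|B|=5$.

\smallskip
\noindent{\sc Case $\delta>1$.}
Since $a\ge1$, each of $u+v$ and $u+2v$ has a horizontal neighbour in $R$, and
passing to it changes the weight by $1<\delta$. The two neighbours lie in
different rows, because a primitive vector with $q=0$ has weight $\pm1$.

\smallskip
\noindent{\sc Case $\delta=1$.}
Here $v=(1,0)$. Since $b\ge1$, the set $R$ contains either $u+(0,1)$ and
$u+(1,1)$, or $u+(2,-1)$ and $u+(3,-1)$. The weights of these points exceed
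$w(u)$ by $\varphi$, $1+\varphi$, $2-\varphi$ and $3-\varphi$, all of which
lie between $0$ and $3$.

\smallskip
\noindent{\sc Case $\delta<1$.}
The vector $v'=(p+q,\,p+2q)$ has weight
$\varphi^2p+\varphi^3q=\varphi^2\delta$. Hence the weights of
$$
 u+v'\qquad\text{and}\qquad u+3v-v'
$$
exceed $w(u)$ by $(2.618\ldots)\,\delta$ and $(0.381\ldots)\,\delta$, and it
remains to see that both points are in $R$. The integer $p$ is at distance
less than $1$ from $-\varphi q$, so it lies weakly between the integers $-q$
and $-2q$. Therefore $p+q$ lies weakly between $0$ and $p$, and $p+2q$ lies
weakly between $0$ and $q$. Thus $u+v'$ is in the axis-parallel rectangle with
opposite corners $u$ and $u+v$, and $u+3v-v'$ is in the one with opposite
corners $u+2v$ and $u+3v$. All lattice points of these rectangles are in $R$.
\end{proof}

\section{Main result}\label{sec: main}

\begin{remark}[\sc Strategy of the proof]
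We send $P_1,\ldots,P_s$ to infinity at different speeds along the real curve
$y=x^\varphi$. In the dominant term of a maximal minor, $P_1$ is then matched
with $u_1,\ldots,u_5$, the point $P_2$ with $u_6,\ldots,u_{10}$, and so on.
The lemmata of Section~\ref{sec: lemmata} say that this term is not zero.
\end{remark}

\begin{theorem}\label{thm: rank}
Let $a,b,s$ be positive integers with $ab>1$, and put
$P_k=(t^k,t^{k\varphi})$ for a real number $t>0$. If $\lambda$ is outside a
finite set and $t$ is large enough, then
$$
 \rk M_\lambda(P_1,\ldots,P_s)=\min\{n,5s\}.
$$
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemma: conic} and~\ref{lemma: golden}, for $\lambda$ outside a
finite set, any five consecutive vectors in the list
$g_\lambda(u_1),\ldots,g_\lambda(u_n)$ are linearly independent. Fix such a
$\lambda$. Since $ab>1$, we have $n\ge6$, so any shorter run of consecutive
vectors extends to a run of five and is independent too.

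Write $w_m=w(u_m)$. The row of $M_\lambda(P_1,\ldots,P_s)$ indexed by $u_m$ is
$$
 \Big(\,t^{w_m}g_\lambda(u_m)\ \Big|\ t^{2w_m}g_\lambda(u_m)\ \Big|\ \cdots\
 \Big|\ t^{sw_m}g_\lambda(u_m)\,\Big).
$$
Let $r=\min\{n,5s\}$ and write $r=5(h-1)+c$, with $1\le c\le5$; then $h\le s$.
Keep the rows indexed by $u_1,\ldots,u_r$. Keep the first $h-1$ groups of
columns, together with $c$ columns of the $h$-th group, chosen so that
$g_\lambda(u_{r-c+1}),\ldots,g_\lambda(u_r)$ stay independent in the
corresponding $c$ coordinates. With the notation $k(l)=\lceil l/5\rceil$, the
resulting $r\times r$ submatrix has the form
$$
 \big(A_{ml}\,t^{k(l)w_m}\big)_{1\le m,l\le r}.
$$
Here the matrix $A$ does not depend on $t$, and its diagonal blocks
$A_1,\ldots,A_h$, of sizes $5,\ldots,5,c$, are invertible. The determinant of
the submatrix is
\begin{equation}\label{eq: det}
 \sum_{\pi\in\mathfrak S_r}\sgn(\pi)\,A_{1\pi(1)}\cdots A_{r\pi(r)}\;
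 t^{E(\pi)},\qquad\text{where}\quad E(\pi)=\sum_{m=1}^r k(\pi(m))\,w_m .
\end{equation}

If $m<m'$ and $k(\pi(m))>k(\pi(m'))$, then exchanging $\pi(m)$ and $\pi(m')$
increases $E(\pi)$ by
$$
 \big(k(\pi(m))-k(\pi(m'))\big)(w_{m'}-w_m)>0.
$$
So, if $E(\pi)$ is maximal, the sequence $k(\pi(m))$ is non-decreasing, which
means that $k(\pi(m))=k(m)$ for all $m$. Conversely, all permutations with
this last property give the same exponent. They are the permutations that
preserve each block, so the coefficient of the highest power of $t$ in
\eqref{eq: det} is
$$
 \det A_1\cdots\det A_h\ne0 .
$$
Hence \eqref{eq: det} is non-zero for large $t$.
\end{proof}

The same rank gives the interpolation form of the theorem, which is also
proved in \cite{CO}; we do not need it for Theorem~\ref{thm: main}. A
{\bf $(3,2)$-point} on a smooth surface is a scheme of length $5$ with ideal
$(\xi,\eta)^3+(\eta^2)$ in suitable local coordinates $\xi,\eta$. We write
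$\HF_\bbX(a,b)$ for the number of independent conditions that a scheme
$\bbX\subset\bbP^1\times\bbP^1$ imposes on forms of bi-degree $(a,b)$.

\begin{corollary}\label{cor: HF}
If $a,b,s$ are positive integers with $ab>1$, a general union
$\bbX\subset\bbP^1\times\bbP^1$ of $s$ many $(3,2)$-points satisfies
$\HF_\bbX(a,b)=\min\{(a+1)(b+1),\,5s\}$.
\end{corollary}

\begin{proof}
Take $\lambda$ and $P_1,\ldots,P_s$ as in Theorem~\ref{thm: rank}, with $t>1$,
and let $D=x\partial_x+\lambda y\partial_y$. Identify forms of bi-degree
$(a,b)$ with polynomials $f=\sum_{(i,j)\in R}f_{ij}x^iy^j$. Multiplying the
row vector $(f_{ij})$ by the $k$-th group of columns of
$M_\lambda(P_1,\ldots,P_s)$ gives the values at $P_k$ of
$$
 f,\quad x\partial_xf,\quad y\partial_yf,\quad x\partial_xDf,\quad
 y\partial_yDf .
$$
In the local coordinates $\xi=\log(x/x_k)$ and $\eta=\log(y/y_k)-\lambda\xi$
we have $D=\partial_\xi$, so these five values vanish exactly when
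$f\in(\xi,\eta)^3+(\eta^2)$. Thus one union of $s$ many $(3,2)$-points imposes
$\min\{n,5s\}$ independent conditions. This is the largest possible number,
so by semicontinuity a general union does the same.
\end{proof}

We end with the result stated in the Introduction.

\begin{theorem}[Catalisano--Oneto \cite{CO}]\label{thm: main}
For all positive integers $a,b,s$ with $ab>1$,
$$
 \dim\sigma_s(\tang(SV_{a,b}))=\min\{(a+1)(b+1),\,5s\}-1.
$$
In particular, $\tang(SV_{a,b})$ has dimension $4$ and is not defective.
\end{theorem}

\begin{proof}
For $\lambda$ and $P_1,\ldots,P_s$ as in Theorem~\ref{thm: rank}, the lower
and upper bounds of Lemma~\ref{lemma: jacobian} coincide.
\end{proof}

\begin{thebibliography}{ABGO24}

\bibitem[ABGO24]{ABGO}
H.~Abo, M.~C. Brambilla, F.~Galuppi, and A.~Oneto.
\newblock Non-defectivity of Segre-Veronese varieties.
\newblock {\em Proc. Amer. Math. Soc. Ser. B}, 11:589--602, 2024.

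\bibitem[AH95]{AH}
J.~Alexander and A.~Hirschowitz.
\newblock Polynomial interpolation in several variables.
\newblock {\em J. Algebraic Geom.}, 4(2):201--222, 1995.

\bibitem[AV18]{AV}
H.~Abo and N.~Vannieuwenhoven.
\newblock Most secant varieties of tangential varieties to Veronese varieties
are nondefective.
\newblock {\em Trans. Amer. Math. Soc.}, 370(1):393--420, 2018.

\bibitem[Bal21]{Ba}
E.~Ballico.
\newblock On the secant varieties of tangential varieties.
\newblock arXiv:2106.00450, 2021.

\bibitem[BC23]{BC}
A.~Taveira Blomenhofer and A.~Casarotti.
\newblock Nondefectivity of invariant secant varieties.
\newblock arXiv:2312.12335, 2023.

\bibitem[BD07]{BD}
K.~Baur and J.~Draisma.
\newblock Secant dimensions of low-dimensional homogeneous varieties.
\newblock arXiv:0707.1605, 2007.

\bibitem[CGG02]{CGG}
M.~V. Catalisano, A.~V. Geramita, and A.~Gimigliano.
\newblock On the secant varieties to the tangential varieties of a Veronesean.
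\newblock {\em Proc. Amer. Math. Soc.}, 130:975--985, 2002.

\bibitem[CLRS86]{CLRS}
B.~Chor, C.~E. Leiserson, R.~L. Rivest, and J.~B. Shearer.
\newblock An application of number theory to the organization of
raster-graphics memory.
\newblock {\em J. ACM}, 33(1):86--104, 1986.

\bibitem[CO20]{CO}
M.~V. Catalisano and A.~Oneto.
\newblock Tangential varieties of Segre-Veronese surfaces are never defective.
\newblock {\em Rev. Mat. Complut.}, 33(1):295--324, 2020. arXiv:1805.11964.

\bibitem[Dra08]{Dr}
J.~Draisma.
\newblock A tropical approach to secant dimensions.
\newblock {\em J. Pure Appl. Algebra}, 212(2):349--363, 2008.

\bibitem[Dum06]{Du}
M.~Dumnicki.
\newblock Reduction method for linear systems of plane curves with base fat
points.
\newblock arXiv:math/0606716, 2006.

\bibitem[Len08]{Le}
T.~Lenarcik.
\newblock Linear systems over $\bbP^1\times\bbP^1$ with base points of
multiplicity bounded by three.
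\newblock arXiv:0811.0194, 2008.

\bibitem[LMR20]{LMR}
A.~Laface, A.~Massarenti, and R.~Rischter.
\newblock On secant defectiveness and identifiability of Segre-Veronese
varieties.
\newblock arXiv:2006.02395, 2020.

\bibitem[vR89]{vR}
T.~van Ravenstein.
\newblock Optimal spacing of points on a circle.
\newblock {\em Fibonacci Quart.}, 27(1):18--24, 1989.

\end{thebibliography}

\end{document}
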